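\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Td}{\mathbb T_d}
\newcommand{\e}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\fc}{\mathfrak c}
\newcommand{\sm}{\mathsf m}
\newcommand{\sk}{\mathsf k}
\DeclareMathOperator{\dist}{dist}

\begin{document}

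\title[Extremal fluctuations of weighted random regular graphs]{Extremal spectral fluctuations of weighted random $d$-regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Attach i.i.d.\ weights with Weibull tails of shape $\alpha>0$ to the edges of the random $d$-regular graph, with $d\ge3$ fixed. Lee and Nam proved a law of large numbers for the largest eigenvalue and asked for the order and the law of its fluctuations.

We answer this question for all $d$ and $\alpha$. The fluctuations are Gumbel of order $(\log n)^{1/\alpha-1}$, the extremal eigenvalues form a Poisson process, and the centering is explicit. Each extremal eigenvector is localized at a single place, with a deterministic limiting profile. For $\alpha>2$ these results rest on a solution of the variational problem behind the law of large numbers: its maximizer is unique, radial about a vertex, and nondegenerate.
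\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The spectral edge of a sparse random matrix can arise in two ways. It may be a collective effect of the whole matrix, or it may be produced by rare local configurations. The random $d$-regular graph is the basic example of the first kind. Its nontrivial extremal eigenvalues lie near $\pm2\sqrt{d-1}$ \cite{Fri} and have Tracy--Widom fluctuations \cite{HMY}.

Lee and Nam \cite{LN} showed that unbounded edge-weights move this model to the second kind. For Weibull weights of shape $\alpha$, they proved that the largest eigenvalue is asymptotic to a constant multiple of $(\log n)^{1/\alpha}$, and that the top eigenvector is essentially supported on $n^{o(1)}$ vertices. They bounded the upper deviations by a positive power of $\log n$, and posed the problem of finding the true order of the fluctuations and the limit law \cite[Section 3]{LN}. In the present paper we solve this problem.

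\subsection{Main results}
Fix $d\ge3$ and put $b=d-1$. Let $A$ be the adjacency matrix of a uniform simple $d$-regular graph on $[n]$. Let $X_{ij}=A_{ij}W_{ij}$, where the weights $W_{ij}=W_{ji}$ are i.i.d.\ and independent of $A$. The eigenvalues of $X$ are $\lambda_1\ge\dots\ge\lambda_n$.

\begin{definition}[Weibull tail]\label{def}
A weight $W$ has a \emph{Weibull tail} of shape $\alpha>0$ if, for some $\fc>0$ and $\gamma\in\mathbb R$,
\[
\P(|W|>s)=(\fc+o(1))\,s^{\gamma}e^{-s^\alpha}\qquad(s\to\infty).
\]
When $\alpha=2$ we also require $\gamma>-2$.
\end{definition}

No density or symmetry is assumed. Gaussian weights correspond, after scaling, to $\alpha=2$ and $\gamma=-1$. The law of large numbers of \cite{LN} reads $\lambda_1/(\log n)^{1/\alpha}\to h$ in probability. Here $h=1$ for $\alpha\le2$ and, with $\Td$ the infinite $d$-regular tree,
\begin{equation}\label{h}
h=2\sup_{u\ge0,\ \|u\|_1=1}\Big(\sum_{(i,j)\in E(\Td)}(u_iu_j)^{\frac{\alpha}{2(\alpha-1)}}\Big)^{\frac{\alpha-1}{\alpha}}\qquad(\alpha>2).
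\end{equation}

To describe the centering for $\alpha>2$, put $q=\alpha/(\alpha-2)$ and $p=1+1/q$. Let $\phi(x)$ be the least value of $x_1$ among positive sequences with $x_0=x$ and
\[
x_k^{1/q}=x_{k-1}+bx_{k+1}\qquad(k\ge1).
\]
Let $x_0>0$ solve $x_0^{1/q}=d\,\phi(x_0)$, and set $x_{k+1}=\phi(x_k)$. Theorem \ref{T3} shows that this sequence is well defined. Writing $|i|$ for the distance from $i$ to a root of $\Td$, define
\[
w_{ij}=(x_{|i|}x_{|j|})^{1/\alpha},\qquad I=\sum_{e\in E(\Td)}w_e^\alpha,\qquad f_i=\big(x_{|i|}^p/2I\big)^{1/2}.
\]
The adjacency operator $H$ of $\Td$ with weights $w$ is compact, and $f$ is a unit vector with $Hf=f$. Denote the positive eigenvalues of $H$ by $1=\mu_1>\mu_2\ge\cdots$. Finally let
\[
M(\tau)=\E\exp\Big(\tfrac\alpha2\tau^{\alpha-2}W^2-\big(\tfrac\alpha2-1\big)\tau^\alpha\Big).
\]

\begin{maintheorem}[Poisson statistics and Gumbel fluctuations]\label{T1}
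Let $d\ge3$ and $\alpha>0$. With $m=1+\gamma/2$, define
\[
u_n=\begin{dcases}
\frac\gamma\alpha\log\log n+\log\frac{d\fc}2,&\alpha<2,\\
(dm-1)\log\log n+\log\log\log n+\log\frac{d\fc\,(\fc\,\Gamma(m))^{2b}}{2\Gamma(bm)},&\alpha=2,\\
\sum_{e\in E(\Td)}\log M\big(h(\log n)^{1/\alpha}w_e\big)-\frac12\log(2\pi q\log n)+\frac12\sum_{j\ge2}\log\frac{1-\mu_j^2}{1-q^2\mu_j^2},&\alpha>2.
\end{dcases}
\]
For every fixed $k$, the vector $\big((\lambda_j/h)^\alpha-\log n-u_n\big)_{j\le k}$ converges in law to the $k$ largest points of a Poisson process of intensity $e^{-x}dx$. In particular,
\[
\P\Big(\lambda_1\le h(\log n+u_n)^{1/\alpha}+\frac h\alpha(\log n)^{1/\alpha-1}x\Big)\longrightarrow\exp(-e^{-x}).
\]
\end{maintheorem}

\begin{remark}[Size of the centering]\label{size}
For $\alpha>2$ and $\gamma\ne-\alpha/2$, we show in the Appendix that
\[
\frac{u_n}{\gamma+\alpha/2}\asymp(\log\log n)^{1+\frac{\log(d-1)}{\log q}}.
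\]
The power exceeds one because a growing number of edges take part in creating the eigenvalue. At $\alpha=2$, the triple logarithm comes from an interaction between the two ends of the heaviest edge.
\end{remark}

\begin{remark}[Tails known only up to constants]\label{weak}
The main hypothesis of \cite{LN} gives only $\P(|W|>s)\asymp e^{-s^\alpha}$. Under it, $(\lambda_k/h)^\alpha-\log n-u_n$ is still tight, where $u_n$ is computed with $\fc=1$ and $\gamma=0$; see Section \ref{sec4}. The Gumbel law can then fail. If $\alpha<2$ and $|W|^\alpha$ is geometric, Section \ref{sec31} shows that $\lambda_1^\alpha$ is within $o(1)$ of an integer.
\end{remark}

Our second result replaces localization on $n^{o(1)}$ vertices by localization at one place, and identifies the shape.

\begin{maintheorem}[Profile of the extremal eigenvectors]\label{T2}
Fix $k$, and let $\mathbf f$ be a unit eigenvector of $X$ for $\lambda_k$. The following limits hold in probability.
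\begin{enumerate}
\item If $\alpha\le2$, there is a random edge $(i,j)$ with $\big\||\mathbf f|-2^{-1/2}(\delta_i+\delta_j)\big\|_2\to0$.
\item If $\alpha>2$, there is a random vertex $o$ with $\sum_{v\in[n]}\big(|\mathbf f_v|-(x_{\dist(o,v)}^p/2I)^{1/2}\big)^2\to0$.
\end{enumerate}
The distance between the localization centers of two different eigenvectors tends to infinity.
\end{maintheorem}

For $\alpha>2$, both theorems depend on the following result. Radial symmetry of the maximizer was predicted in \cite[Section 5.1]{LN}.

\begin{maintheorem}[Solution of the variational problem]\label{T3}
Let $d\ge3$ and $\alpha>2$. The number $x_0$ exists and is unique, the sequence $x_k$ is decreasing, and $\log x_k=-Bq^k+O(1)$ for some $B>0$. Up to automorphisms of $\Td$, the only maximizer in \eqref{h} is $u_i=f_i^2$. Moreover $h=I^{-1/\alpha}$, and the maximizer is nondegenerate: $\mu_2<1/q$.
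\end{maintheorem}

\subsection{Related results}
For weighted Erd\H os--R\'enyi graphs of constant average degree, the leading order and the large deviations of the top eigenvalue were found in \cite{GN,GHN}. The separation of heavy and light edges used below goes back to these papers and to \cite{LN}. For unweighted sparse Erd\H os--R\'enyi graphs, Poisson statistics and localization at the edge were proved in \cite{ADK,HM}. There the extremal eigenvalues come from vertices of large degree, which a regular graph does not have.

The closest analogue of our setting is the Anderson Hamiltonian on a large box; see the survey \cite{Ast}. For doubly exponential potentials, Biskup and K\"onig \cite{BK} proved Poisson statistics with a centering defined implicitly as a quantile. Our reduction to one eigenvalue per cluster follows their scheme, and the second bound in Lemma \ref{forest} plays the role of their spectral gap estimate.

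Rearrangement inequalities on regular trees \cite{Pr} arrange a function in a spiral-like order. They do not force radial symmetry, and they do not distinguish a vertex center from an edge center. The same competition between centers is familiar for discrete solitons, where its outcome depends on the nonlinearity \cite{CTCM}.

\subsection{Notations}
Constants $c,C>0$ and all asymptotic notation may depend on $d$ and on the law of $W$. We write $B_k(v)$ for the subgraph induced by the ball of radius $k$ about $v$. In Sections \ref{sec2}--\ref{sec4},
\[
T=\log n,\qquad t=hT^{1/\alpha},\qquad R=\lceil(\log T)^2\rceil,\qquad r=\lceil(\log\log T)^2\rceil,\qquad L=e^{\sqrt{\log T}}.
\]
Thus $L=T^{o(1)}$, while $R$, $b^r$ and $1+|u_n|$ are $L^{o(1)}$. The \emph{mass} of a set of edges is $\sum|W_e|^\alpha$. On a forest, the signs of the weights can be removed by conjugation, and the spectrum is symmetric.

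\subsection{Idea of proof}
\emph{Fluctuations.} With high probability, the mass in each small ball is at most about $\log n$. An extremal eigenvalue uses up almost all of this budget, so it comes from an isolated and nearly optimal cluster. We expand the eigenvalue of such a cluster to second order and compute the tail of the expansion. For $\alpha>2$ this is a Laplace integral in a growing number of variables. An exponential tilt of each weight produces the factors $M$, and what remains is a Gaussian integral that converges because $\mu_2<1/q$.

\emph{The variational problem.} A maximizer has at most one unstable direction. This forces it to be radial about a vertex, or radial on each side of an edge. The second alternative corresponds to a fixed point or a $2$-cycle of a concave map $G$, and we exclude it by showing that $G\circ G$ is expanding. When $\alpha$ is close to $2$, this follows from the skewness of $G$. Otherwise it follows from the sign of the affine curvature of the graph of $G$, which the recursion preserves.

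\subsection{Organization of paper}
Section \ref{sec2} reduces the spectral edge to local eigenvalues, and Section \ref{sec3} finds their tails. Theorems \ref{T1} and \ref{T2} are deduced in Section \ref{sec4}. Section \ref{sec5}, which is independent of the others, proves Theorem \ref{T3}. The Appendix treats tilted Weibull variables.

\section{Reduction to local eigenvalues}\label{sec2}

\subsection{Forests and heavy edges}

\begin{lemma}\label{forest}
The two largest eigenvalues of a finite forest with degrees at most $d$ and weights $y$ are at most $h\|y\|_\alpha$ and $2^{-1/\alpha}h\|y\|_\alpha$, respectively.
\end{lemma}

\begin{proof}
Assume $y\ge0$. For $\alpha\le2$, symmetry of the spectrum bounds the top eigenvalue by $\|y\|_2\le\|y\|_\alpha$. For $\alpha>2$, embed the forest in $\Td$ and use H\"older's inequality and \eqref{h}, as in \cite{LN}.

Take orthogonal eigenvectors $v_1\ge0$ and $v_2$ for the two eigenvalues. Consider the positive and negative parts of $v_2$ if it changes sign, and $v_1,|v_2|$ otherwise. These two vectors have disjoint supports, and their Rayleigh quotients are at least the second eigenvalue. One of the supports carries at most half of $\|y\|_\alpha^\alpha$, so the first bound gives the second.
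\end{proof}

Call an edge \emph{heavy} if $|W_e|^\alpha>T/\log T$.

\begin{lemma}\label{good}
For a large constant $C_0$, the following hold with high probability.
\begin{enumerate}
\item All but $e^{O(R)}$ of the balls $B_{10R}(v)$ are trees, including all those for which $v$ is incident to a heavy edge.
\item For every $v$ and every set $\cF$ of edges of $B_{10R}(v)$,
\begin{equation}\label{budget}
\sum_{e\in\cF}|W_e|^\alpha\le T+C_0R|\cF|.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Exploring the configuration model shows that $B_{10R}(v)$ contains a cycle with probability at most $e^{O(R)}/n$, and that model is simple with probability bounded below. Markov's inequality and a union bound over the edges at the exceptional vertices give (1).

For $\theta=1-1/T$ we have $\E e^{\theta|W|^\alpha}\le T^C\le e^R$. So a given $\cF$ violates \eqref{budget} with probability at most $(e/n)\exp(-(\theta C_0-1)R|\cF|)$. Each ball contains $e^{O(Rk)}$ sets of size $k$, and (2) follows.
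\end{proof}

We work on this event in all deterministic arguments. By \eqref{budget}, each ball $B_{10R}(v)$ contains $O(\log T)$ heavy edges, of total mass at most $(1+o(1))T$. The part $X^{\rm h}$ of $X$ supported on heavy edges satisfies $\|X-X^{\rm h}\|=o(t)$.

\subsection{Dominant clusters}
A \emph{cluster} is a connected component of the graph of heavy edges. Fix $\delta\in(0,1/4)$ so small that $(1-\delta)^\alpha>\max(1/2,1-4^{-\alpha})$ and $2^{-1/\alpha}<1-2\delta$. A cluster $\cC$ is \emph{dominant} if its top eigenvalue is at least $(1-\delta)t$. Its $R$-neighborhood $N=N_\cC$ is then a tree. Let $\Lambda=\Lambda_\cC$ and $\psi=\psi_\cC$ be the top eigenvalue and unit eigenvector of $X|_N$, and put
\[
\Xi_\cC=(\Lambda_\cC/h)^\alpha-T.
\]

\begin{proposition}\label{reduce}
Dominant clusters are at mutual distance more than $8R$. There is a symmetric matrix $\widehat X$ with $\|X-\widehat X\|=O(t2^{-R})$ such that $\widehat X\psi_\cC=\Lambda_\cC\psi_\cC$ for all dominant $\cC$, and all other eigenvalues of $\widehat X$ are at most $(1-\delta+o(1))t$.
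\end{proposition}

\begin{proof}
By Lemma \ref{forest}, a dominant cluster has mass at least $(1-\delta)^\alpha T$. Two of them cannot lie in one ball of radius $10R$, which gives the separation. Also, the restriction of $X$ to $N\setminus\cC$ has norm at most $(1/4+o(1))t\le\Lambda/2$. Solving the eigenvalue equation on $N\setminus\cC$ by a Neumann series shows that $\psi$ has norm $O(2^{-R})$ on the boundary of $N$.

Hence the vectors $(X-\Lambda_\cC)\psi_\cC$ have norm $O(t2^{-R})$ and disjoint supports. If $\mathcal P$ is the projection onto the orthogonal complement of all the $\psi_\cC$, then
\[
\widehat X=\sum_\cC\Lambda_\cC\psi_\cC\psi_\cC^{\mathsf T}+\mathcal PX\mathcal P
\]
is within $O(t2^{-R})$ of $X$.

By Lemma \ref{forest}, the second eigenvalue of $X^{\rm h}|_N$ is at most $(1-2\delta)t$. So the top eigenvector $\psi^{\rm h}_\cC$ of the cluster is within $o(1)$ of $\psi_\cC$, for a suitable choice of sign. Moreover $X^{\rm h}\le(1-\delta)t+Ct\sum_\cC\psi_\cC^{\rm h}(\psi_\cC^{\rm h})^{\mathsf T}$. If $v$ is a unit vector with $\mathcal Pv=v$, then disjointness of supports gives
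\[
\sum_\cC\langle v,\psi^{\rm h}_\cC\rangle^2=\sum_\cC\langle v,\psi^{\rm h}_\cC-\psi_\cC\rangle^2=o(1).
\]
Therefore $\langle v,Xv\rangle\le(1-\delta+o(1))t$.
\end{proof}

\section{Fluctuations of the local eigenvalues}\label{sec3}

We now condition on a graph in which all but $e^{O(R)}$ of the balls $B_{10R}(v)$ are trees. For $\alpha>2$, a \emph{site} is the center of such a tree. For $\alpha\le2$, it is an edge joining two such centers. The number of sites is $(1+o(1))n_*$, where $n_*=n$ and $n_*=dn/2$ respectively.

\begin{proposition}\label{local}
To each site $z$ one can attach an event $\cN_z$ and a variable $\xi_z$, depending only on the weights within distance $r$ of $z$, so that the following hold for every fixed $x$, with $u=u_n+x$.
\begin{enumerate}
\item[(a)] $n_*\P(\cN_z,\ \xi_z>u)\to e^{-x}$.
\item[(b)] $\P(\cN_z,\ \xi_z>u,\ \cN_{z'})\le n^{-1-c}$ for distinct sites $z,z'$ within distance $R$.
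\item[(c)] With high probability, each dominant cluster with $\Xi_\cC>u$ contains a site $z$ at which $\cN_z$ holds, and each site with $\cN_z$ and $\xi_z>u$ lies in a dominant cluster. In both cases $\Xi_\cC=\xi_z+o(1)$, and $|\psi_\cC|$ is within $o(1)$ of the profile of Theorem \ref{T2} centered at $z$.
\end{enumerate}
\end{proposition}

In each regime, $\cN_{z'}$ will require a weight of order $t$ on the edge $z'$, or on all edges at the vertex $z'$. Given $\cN_z$, either this is impossible or it involves a weight on which $\cN_z$ and $\xi_z$ do not depend. So (b) follows from (a), and we need only prove (a) and (c).

\subsection{The case $\alpha<2$}\label{sec31}
We begin with an identity valid for all $\alpha\le2$. Let $\cC$ be dominant with $\Lambda=(1+o(1))t$, and let $e$ be the edge of $N$ with the largest $|W_e|$. Then $|W_e|\ge\Lambda/d$, and $e\in\cC$ because $\cC$ has mass $(1+o(1))T$. The top eigenvalues $\lambda_1',\lambda_2'$ of $X^{\rm h}|_N$ satisfy
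\[
\lambda_1'^2+\lambda_2'^2\le\sum_{g\text{ heavy in }N}W_g^2\le(1+o(1))|W_e|^{2-\alpha}T\le(1+o(1))t^2.
\]
Thus $\lambda_2'=o(t)$, and $|W_e|=(1+o(1))t$ if $\alpha<2$. If $g$ is heavy and disjoint from $e$, interlacing on the four endpoints gives $|W_eW_g|\le\lambda_1'\lambda_2'$. So the restriction $X'$ of $X$ to $N$ minus the endpoints of $e$ has norm $o(t)$.

Put $Y=W_e^2$. Write $Y_l$ for the squared weights of the $2b$ edges adjacent to $e$, and $S,S'$ for their sums at the two endpoints. Write $Y_g$ for the squared weights of the $2b^2$ edges of the next generation, and $l(g)$ for the parent of $g$. The Schur complement formula gives
\begin{equation}\label{schur}
\Lambda^2=Y+\widehat S+\widehat S'-\frac{\widehat S\widehat S'}{\Lambda^2},\qquad
\widehat S=\sum_lY_l\Big(1+\frac{1+O(\|X'\|^2/t^2)}{\Lambda^2}\sum_{g:\,l(g)=l}Y_g\Big),
\end{equation}
where $l$ runs over the edges contributing to $S$, and similarly for $\widehat S'$.

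Now let $\alpha<2$, and set $\xi_e=|W_e|^\alpha-T$ and $\cN_e=\{|W_e|^\alpha\ge T/2\}$. Part (a) is immediate. In the cluster above, $W_l=o(t)$ by \eqref{budget}. Hence \eqref{schur} yields
\[
0\le\Lambda^\alpha-|W_e|^\alpha\le Ct^{\alpha-2}\sum_lW_l^2=o\Big(\sum_l|W_l|^\alpha\Big).
\]
If $\Xi_\cC\ge-L$, this and \eqref{budget} give $\sum_l|W_l|^\alpha=O(L)$, and then $\Xi_\cC=\xi_e+o(1)$. Since all other weights of $N$ are $o(t)$, the vector $\psi$ has the stated profile. Conversely, an edge with $\xi_e\ge-L$ is the largest edge of a dominant cluster with $\Xi_\cC\ge-L$. This proves (c).

\subsection{The case $\alpha=2$}
Put $\eta=1/\log\log T$ and $U=T^{-1}\sum_gY_gY_{l(g)}$, and define
\begin{gather*}
\xi_e=Y+S+S'-SS'/T+U-T,\\
\cN_e^0=\{T/(2d)^2\le Y\le2T,\ \max_l Y_l\le0.6T,\ \max_g Y_g\le L^2\},\qquad
\cN_e=\cN^0_e\cap\{S,S'\le\eta T\}.
\end{gather*}

\emph{Proof of (a).} Let $\nu(B)=\E[e^S;S\in B]$. Integration by parts gives $\E[e^{W^2};W^2\le y]\sim\fc y^m/m$. Apply Karamata's theorem \cite[XIII.5]{Fe} to this measure, and then to its $b$-fold convolution $\nu$. With $C_*=(\fc\,\Gamma(m))^b$, we obtain
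\[
\widehat\nu(s):=\int e^{-sy}\nu(dy)\sim C_*s^{-bm}\quad(s\to0),\qquad\nu[0,y]\sim\frac{C_*y^{bm}}{\Gamma(bm+1)}\quad(y\to\infty).
\]

We integrate over $Y$ first and then over the $Y_g$. On $\cN_e$, the threshold that $Y$ must exceed is $(1+o(1))T$, and the integral of $e^U$ over the $Y_g$ tends to $1$ uniformly. Hence
\begin{equation}\label{double}
\P(\cN_e,\xi_e>u)\sim\frac{\fc\,T^{m-1}e^{-u}}n\iint_{[0,\eta T]^2}e^{-yy'/T}\nu(dy)\nu(dy').
\end{equation}
The range $y\le\eta^{-2}$ contributes at most $\nu[0,\eta^{-2}]\nu[0,T]=o(T^{bm}\log T)$. For $\eta^{-2}<y\le\eta T$, the integral over $y'$ is $(1+o(1))C_*(T/y)^{bm}$. A further integration by parts shows that the double integral is $(1+o(1))C_*^2T^{bm}\log T/\Gamma(bm)$. This proves (a).

On $\cN_e^0$, the integral of $e^U$ is still bounded, and we can use $\P(Y>y)\le CT^{m-1}e^{-y}$ for $T/(2d)^2\le y\le2T$. Therefore
\begin{equation}\label{corner}
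\P(\cN^0_e\setminus\cN_e,\ \xi_e>u)\le Cn^{-1}T^{m-1}e^{-u}\,\nu[0,bT]\,\widehat\nu(\eta)=o(1/n).
\end{equation}

\emph{Proof of (c).} Take $\cC$ and $e$ as in Section \ref{sec31}. Since $Y_l\le Y$, \eqref{budget} gives $Y_l\le0.6T$, so $U\le0.6\sum_gY_g$. By \eqref{schur},
\begin{equation}\label{exp2}
\Lambda^2=Y+S+S'-(1+o(1))SS'/T+(1+o(1))U.
\end{equation}
Suppose that $\Xi_\cC\ge-L$ or $\xi_e\ge-L$. For any further edge $g'$ of $N$, \eqref{budget} gives $Y+S+S'+\sum_gY_g+Y_{g'}\le T+L$. It follows that
\[
SS'/T+\sum_gY_g+Y_{g'}=O(L).
\]
Thus $\cN_e^0$ holds, $\|X'\|^2=O(L)$ and $\Lambda^2=T+O(L)$. The factors $1+o(1)$ in \eqref{exp2} are now $1+O(L/T)$, so $\Xi_\cC=\xi_e+o(1)$.

If $\Xi_\cC>u$, then by \eqref{corner} and a union bound we may assume that $\cN_e$ holds. All weights of $N$ other than $W_e$ are then $o(t)$, which gives the profile. Conversely, $\cN_e$ and $\xi_e>u$ force $Y\ge(1-o(1))T$. So $e$ is the largest edge of a dominant cluster with $\Lambda=(1+o(1))t$, and the argument above applies.

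\subsection{The case $\alpha>2$}
Identify the neighborhood of a site $o$ with a subtree of $\Td$ rooted at $o$, and let $\cB$ be the edge set of $B_r(o)$. Put $a=\alpha(\alpha-2)$ and $\tau_e=tw_e$, so that $\sum_e\tau_e^\alpha=T$. By Theorem \ref{T3}, the sum of any fixed positive power of $w_e$ over $e\notin\cB$ is smaller than every power of $T$. For $e\in\cB$, define $Z_e$, $\cL_e$ and $D_e$ by
\begin{equation}\label{ZLD}
Z_e=\tau_e^{\alpha/2-1}(|W_e|-\tau_e),\qquad
\cL_e=\alpha\tau_e^{\alpha/2}Z_e+\tfrac\alpha2Z_e^2,\qquad
|W_e|^\alpha=\tau_e^\alpha+\cL_e+D_e,
\end{equation}
and set $Z_e=0$ outside $\cB$. Note that $\cL_e=\frac\alpha2\tau_e^{\alpha-2}(W_e^2-\tau_e^2)$. By homogeneity and strict convexity of $y\mapsto y^{\alpha/2}$,
\begin{equation}\label{Dbound}
D_e\ge c\big(Z_e^2+\big||W_e|-\tau_e\big|^\alpha\big),\qquad
D_e=\tfrac a2Z_e^2\big(1+O(|W_e|/\tau_e-1)\big)\ \text{ if }|W_e|\le2\tau_e.
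\end{equation}

For adjacent vertices let $P_{ij}=x_{|j|}/x_{|i|}^{1/q}$, so that $\sum_jP_{ij}=1$ and $P_{ij}P_{ji}=w_{ij}^2$. Define $J:\ell^2(E(\Td))\to\ell^2(V(\Td))$ by $J\delta_{(i,j)}=\sqrt{P_{ij}}\,\delta_i+\sqrt{P_{ji}}\,\delta_j$. Let $\cG$ equal $(1-H)^{-1}$ on $f^\perp$ and zero on $f$. Put
\[
K=J^*\cG J-1,\qquad Q(Z)=\tfrac\alpha2\langle Z,KZ\rangle.
\]

\begin{lemma}\label{K}
The entries of $K$ are absolutely summable. The vector $(w_e^{\alpha/2})_e$ is an eigenvector of $K$ with eigenvalue $-1$. On its orthogonal complement, the nonzero eigenvalues are $2\mu/(1-\mu)$ for $\mu=\pm\mu_j$, $j\ge2$. There is $c>0$ such that, for every $\e>0$, one can find a finite set $\cF$ and numbers $\omega_e\ge0$ with $\sum_e\omega_e\le\e$ and
\begin{equation}\label{split}
Q(Z)\le(\tfrac a2-c)\sum_{e\in\cF}Z_e^2+\sum_e\omega_eZ_e^2\qquad\text{for all }Z.
\end{equation}
\end{lemma}

\begin{proof}
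The probabilities $P_{ij}$ of outward steps decay doubly exponentially in $|i|$. Hence $J^*J-1$ and $H$ have summable entries. So does $\cG-1=H-2ff^{\mathsf T}+H\cG H$, and therefore so does $K$.

The operator $J$ is a compact perturbation of the isometry sending each edge to its outer endpoint, so it has index $-1$. Since $JJ^*=1+H$ and $-1$ is a simple eigenvalue of $H$, it follows that $J$ is injective. Thus the vectors $J^*v$, with $Hv=\mu v$ and $\mu\ne-1$, span a dense subspace. For $\mu\ne\pm1$ we have $KJ^*v=\frac{2\mu}{1-\mu}J^*v$. Also $KJ^*f=-J^*f$, and $J^*f$ is proportional to $(w_e^{\alpha/2})_e$.

Since $\mu_2<1/q$ and $\alpha/(q-1)=a/2$, we get $Q(Z)\le(a/2-c)\|Z\|_2^2$. Apply this to the restriction of $Z$ to a large finite set $\cF$, and use $2|Z_eZ_{e'}|\le Z_e^2+Z_{e'}^2$ for the remaining entries. This gives \eqref{split}.
\end{proof}

We can now define
\[
\xi_o=\sum_{e\in\cB}\cL_e+Q(Z),\qquad\cN_o=\{D_e\le L^2\text{ for all }e\in\cB\}.
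\]

\emph{Proof of (c).} Let $\cC$ be dominant with $\Xi_\cC\ge-L$. By Lemma \ref{compact} below and Theorem \ref{T3}, it has a vertex $o$ for which the weights $\Delta_e=|W_e|\mathbf 1_{e\in N}-\tau_e$ satisfy $\|\Delta\|_\infty=o(t)$. Conversely, if $\cN_o$ holds, then the cluster of $o$ has eigenvalue $(1+o(1))t$ and mass $(1+o(1))T$. So it is dominant, and again $\|\Delta\|_\infty=o(t)$.

In either case $\Lambda$ is the top eigenvalue of $tH+\Delta$, and $|\psi|$ is within $o(1)$ of $f$. The Schur complement formula with respect to $f$ gives
\[
\Lambda-t=\langle f,\Delta f\rangle+t^{-1}\big\langle\Delta f,\big(\cG+O(\|\Delta\|_\infty/t)\big)\Delta f\big\rangle.
\]
We have $2f_if_j=w_{ij}^{\alpha-1}/I$ and $It^\alpha=T$. Apart from the negligible contribution of edges outside $\cB$, we also have $\sqrt{2I}\,t^{\alpha/2-1}\Delta f=JZ$. Multiplying by $\alpha T/t$ therefore gives
\begin{equation}\label{exp3}
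\alpha T(\Lambda/t-1)=\xi_o+O\big(\|Z\|_2^2\|\Delta\|_\infty/t\big)+o(1).
\end{equation}

By \eqref{Dbound} and \eqref{split}, $Q(Z)\le(1-c)\sum_\cB D_e$. So if $\Xi_\cC\ge-L$ or $\xi_o\ge-L$, then
\[
\sum_\cB\cL_e\ge-3L-(1-c/2)\sum_\cB D_e.
\]
On the other hand, \eqref{budget} gives $\sum_\cB(\cL_e+D_e)+|W_g|^\alpha\le L$ for every edge $g$ of $N$ outside $\cB$. Hence $\sum_\cB D_e+|W_g|^\alpha=O(L)$. It follows that $\cN_o$ holds, that $\|Z\|_2^2+\|\Delta\|_\infty^\alpha=O(L)$, and that $\xi_o=O(L)$. Now \eqref{exp3} yields $\Xi_\cC=\xi_o+o(1)$.

\medskip
\emph{Proof of (a).} Fix an edge $e_0$ at $o$, and write $\tau_0,Z_0$ for $\tau_{e_0},Z_{e_0}$. Condition on the other weights in $\cB$, and assume that they satisfy their part $\cN'$ of the event $\cN_o$. Let
\[
\cL'=\sum_{e\ne e_0}\cL_e,\qquad z^*=-\sum_{e\ne e_0}(\tau_e/\tau_0)^{\alpha/2}Z_e,
\]
and let $Z^*$ be $Z$ with $Z_0$ replaced by $z^*$. On $\cN_o$ we have $\|Z\|_2^2\le L^3$ and
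\[
\xi_o=\alpha\tau_0^{\alpha/2}(Z_0-z^*)+O(L^3).
\]
If $|Z_0-z^*|>T^{-1/4}$, then $\xi_o>u$ is equivalent to $Z_0>z^*$. Otherwise $Q(Z)=Q(Z^*)+o(1)$. So on $\cN_o$ the event $\{\xi_o>u\}$ lies between the two events
\[
\{\cL_{e_0}>u-\cL'-Q(Z^*)\pm o(1)\}.
\]
At these thresholds $Z_0=z^*+O(T^{-1/4})$, and so $D_{e_0}=az^{*2}/2+o(1)$. By \eqref{ZLD} and Definition \ref{def}, both events have conditional probability
\begin{equation}\label{lastedge}
(1+o(1))\,\fc\,\tau_0^\gamma\exp\big(-\tau_0^\alpha-u+\cL'+V\big),\qquad V:=Q(Z^*)-\tfrac a2z^{*2}.
\end{equation}
The constraint $D_{e_0}\le L^2$ can be dropped for an upper bound. It costs a factor $1-o(1)$ when $z^*$ is bounded, which will suffice for the lower bound.

Let $\widetilde\P$ be the product measure obtained by tilting the law of each $W_e$, $e\ne e_0$, by $e^{\cL_e}$. The normalizing constant for the edge $e$ is $e^{-\tau_e^\alpha}M(\tau_e)$. By Lemma \ref{tilt}, under $\widetilde\P$ the $Z_e$ have bounded second moments and converge in law to independent $N(0,1/a)$ variables, and $\widetilde\P(\cN')\to1$. As the entries of $K$ and the numbers $w_e^{\alpha/2}$ are summable, $(V,z^*)$ converges in law to its Gaussian counterpart.

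We check that $e^V\mathbf 1_{\cN'}$ is uniformly integrable. By \eqref{split}, with $e_0\in\cF$ and $\e$ small,
\[
V\le\tfrac12(a-c)\sum_{e\in\cF\setminus\{e_0\}}Z_e^2+\sum_{e\notin\cF}\omega_eZ_e^2.
\]
For $e\in\cF$ we have $aZ_e^2/2=D_e+o(1)$ on $\cN'$. For the other edges, \eqref{Dbound}, Lemma \ref{tilt}(i) and Jensen's inequality give $\widetilde\E e^{2\omega_eZ_e^2}\le C^{\omega_e}$. By independence and Lemma \ref{tilt}(i), $e^V\mathbf 1_{\cN'}$ has a bounded moment of some order greater than one.

Integrating \eqref{lastedge} thus gives
\begin{equation}\label{almost}
\P(\cN_o,\xi_o>u)\sim n^{-1}e^{-u}\,\fc\,\tau_0^\gamma\prod_{e\in\cB\setminus\{e_0\}}M(\tau_e)\cdot\E_{\rm G}e^V,
\end{equation}
where under $\E_{\rm G}$ all the $Z_e$, $e\in E(\Td)$, are independent $N(0,1/a)$.

The quantity $\sqrt{a/2\pi}\,\E_{\rm G}e^V$ is the density of $Z_0-z^*$ at zero, multiplied by $\E_{\rm G}[e^{Q(Z)}\mid Z_0=z^*]$. The density equals $\tau_0^{\alpha/2}\sqrt{a/(2\pi T)}$. The condition $Z_0=z^*$ says that $Z$ is orthogonal to $(w_e^{\alpha/2})_e$. So by Lemma \ref{K} the conditional expectation is
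\[
\prod_{j\ge2}\ \prod_{\mu=\pm\mu_j}\Big(1-\frac\alpha a\cdot\frac{2\mu}{1-\mu}\Big)^{-1/2}=\prod_{j\ge2}\Big(\frac{1-\mu_j^2}{1-q^2\mu_j^2}\Big)^{1/2}.
\]
Finally, Lemma \ref{tilt} gives $\fc\,\tau_0^\gamma\sim M(\tau_0)\sqrt{a/2\pi}/(\alpha\tau_0^{\alpha/2})$ and $\prod_{e\notin\cB}M(\tau_e)\to1$. Since $a/\alpha^2=1/q$, the right side of \eqref{almost} is asymptotic to $e^{u_n-u}/n$. This completes the proof of Proposition \ref{local}.\qed

\section{Poisson statistics and localization}\label{sec4}

We use the Chen--Stein theorem in the following form \cite[Theorem 2]{AGG}. Suppose that each indicator $I_s$ is independent of the family of indicators outside a neighborhood of $s$. Then the total variation distance from $(I_s)$ to a family of independent Poisson variables with the same means is bounded by a universal constant times
\[
\sum_{s,s'}\E I_s\,\E I_{s'}+\sum_{s\ne s'}\E I_sI_{s'},
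\]
where both sums run over $s'$ in the neighborhood of $s$.

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Fix finitely many disjoint intervals that are bounded below. Apply the Chen--Stein theorem to the indicators that $\cN_z$ holds and $\xi_z-u_n$ lies in a given interval. Declare sites within distance $R$ to be neighbors; each site has $n^{o(1)}$ of them. By Proposition \ref{local}(a) and (b), both sums tend to zero. So the points $\xi_z-u_n$ at sites where $\cN_z$ holds converge, on every half-line $(x,\infty)$, to a Poisson process of intensity $e^{-y}dy$.

By (b), with high probability no two sites contributing to a given half-line lie in the same cluster. Hence (c) gives the same limit for the points $\Xi_\cC-u_n$. Since $2^{-R}$ is smaller than every power of $T$, Proposition \ref{reduce} and Weyl's inequality prove Theorem \ref{T1}.

The limit process is simple. So with high probability the $k+1$ largest values of $\Lambda_\cC$ are separated by at least $t/T^2$, which is much larger than $\|X-\widehat X\|$. The eigenvector $\mathbf f$ is therefore within $o(1)$ of $\pm\psi_\cC$ for the $k$th largest cluster. Theorem \ref{T2} follows from (c) and the separation of dominant clusters.
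\end{proof}

\begin{proof}[Proof of the tightness in Remark \ref{weak}]
Assume only that $\P(|W|>s)\asymp e^{-s^\alpha}$. Section \ref{sec2} and the deterministic parts of Section \ref{sec3} are unchanged. For $\alpha=2$ we have $\nu[0,y]\asymp y^b$ for large $y$, so the double integral in \eqref{double} has order $T^b\log T$, and \eqref{corner} remains true.

For $\alpha>2$, Lemma \ref{tilt}(i) and (iii) still hold, and $M(\tau)\asymp\tau^{\alpha/2}$ for $\tau\ge1$; see the end of its proof. Hence $(V,z^*)$ is tight and $\widetilde\E[e^V;\cN']$ is bounded, while \eqref{lastedge} holds up to constants.

In all regimes, (a) is thus replaced by $n\P(\cN_z,\xi_z>u)\asymp e^{-x}$ for large $n$, with constants independent of $x$. Parts (b) and (c) follow as before, and the Poisson approximation gives tightness.
\end{proof}

\section{Solution of the variational problem}\label{sec5}

Throughout this section $\alpha>2$, so $q>1$. We write $F(z)=z^{1/q}$.

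\subsection{Compactness}
For weights $y\ge0$ on $\Td$, let $\lambda(y)$ be the norm of the weighted adjacency operator. By H\"older duality, $h=\sup\{\lambda(y):\|y\|_\alpha\le1\}$.

\begin{lemma}\label{compact}
After applying automorphisms, every maximizing sequence for this problem has a subsequence converging in $\ell^\alpha$. Each limit is proportional to $\big((u_iu_j)^{1/(2\alpha-2)}\big)_{(i,j)}$ for some maximizer $u$ of \eqref{h}.
\end{lemma}

\begin{proof}
Move the largest weight, which is at least $\lambda(y)/d$, to a fixed edge. There are at most $\e^{-\alpha}$ edges of weight greater than $\e$. One of the components they form has norm at least $h-d\e-o(1)$, so it carries all but $O(\e)+o(1)$ of the mass. For small $\e$ it must contain the fixed edge. Thus the sequence is tight in $\ell^\alpha$, and hence relatively compact.

A limit $y$ is a maximizer and defines a compact operator. Let $v\ge0$ be a unit top eigenvector. Then equality holds in H\"older's inequality for $2\sum y_{ij}v_iv_j$, which gives the last claim with $u=v^2$.
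\end{proof}

Let $u$ be a maximizer, and write $u_i$ as a multiple of $\mathsf x_i^p$. Then $\mathsf x$ maximizes $\sum\mathsf x_i\mathsf x_j/\|\mathsf x\|_p^2$. As $p>1$, it is positive everywhere. After scaling, its Euler--Lagrange equation is
\begin{equation}\label{EL}
\sum_{j\sim i}\mathsf x_j=F(\mathsf x_i).
\end{equation}
On the space of $\zeta$ with $\sum_iF'(\mathsf x_i)\zeta_i^2<\infty$, consider the bounded quadratic form
\[
\cD(\zeta)=2\sum_{(i,j)\in E(\Td)}\zeta_i\zeta_j-\sum_iF'(\mathsf x_i)\zeta_i^2.
\]
The second variation shows that $\cD(\zeta)\le0$ whenever $\sum_iF(\mathsf x_i)\zeta_i=0$, first for finitely supported $\zeta$ and then by density. In particular,
\begin{equation}\label{morse}
\cD\text{ is not positive definite on any two-dimensional subspace.}
\end{equation}

\subsection{The minimal branch}
A \emph{positive series} is a countable sum $S(x)=\sum c_jx^{s_j}\in[0,\infty]$ with $c_j,s_j\ge0$. Inside its interval of convergence it is analytic, and $\log S(e^y)$ is convex in $y$. Set
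\[
\phi_0(x)=x^q,\qquad P_k=b\phi_k/F,\qquad\phi_{k+1}(x)=x^q\big(1-P_k(\phi_k(x))\big)^{-q},
\]
with the value $\infty$ if $P_k(\phi_k(x))\ge1$. Expanding the logarithm and the exponential shows inductively that $\log(\phi_k(x)/x^q)$ is a positive series whose coefficients increase with $k$. So the limit has the form $\phi(x)=x^qe^{S(x)}$, with $S$ a positive series. Put
\[
P=b\phi/F,\qquad G=F-b\phi,\qquad\kappa(x)=x\phi'(x)/\phi(x).
\]
The series representation gives
\begin{equation}\label{soft}
\kappa\ge q,\qquad x\phi''/\phi'\ge\kappa-1,\qquad x\phi'''/\phi''\ge q-2.
\end{equation}

\begin{lemma}\label{phi}
The function $\phi$ is finite exactly on an interval $[0,x^*]$, where $G(\phi(x))=x$ and $\phi(x)<x$ for $x>0$. The function $G$ is strictly concave and attains its maximum $x^*$ at $x_c:=\phi(x^*)$. If $(i,j)$ is an edge and a positive $\mathsf x$ satisfies \eqref{EL} at all vertices on the side of $j$, then $\mathsf x_j\ge\phi(\mathsf x_i)$.
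\end{lemma}

The last statement identifies $\phi$ with the function defined in the introduction.

\begin{proof}
For small $x$, induction gives $\phi_k(x)\le2x^q$. Wherever $\phi$ is finite, monotone convergence gives $P(\phi(x))<1$ and $G(\phi(x))=x$. The first relation bounds $\phi$, so its domain is a compact interval. If $x=G(z)>0$, induction gives $\phi_k(x)\le z$. Hence $\max G=x^*$, and $\phi$ is the inverse of the increasing branch of $G$.

Suppose that $\phi(z)=z>0$. Then $F(z)=dz$, and the left derivative $s=\phi'(z)\ge q$ satisfies $1/s=d/q-bs$. This is impossible, since $bs+1/s>d$. So $\phi(x)<x$.

For the last statement, $\mathsf x_j\ge\phi_0(\mathsf x_i)$ is clear. If the bound with $\phi_k$ holds on all edges of the branch, then
\[
\mathsf x_i\le F(\mathsf x_j)\big(1-P_k(\mathsf x_j)\big)\le F(\mathsf x_j)\big(1-P_k(\phi_k(\mathsf x_i))\big).
\]
This is the bound with $\phi_{k+1}$.
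\end{proof}

Every orbit of $\phi$ decreases to zero. Since $\log\phi(x)=q\log x+O(1)$, its logarithm is $-Bq^k+O(1)$ for some $B>0$. Also $x_c<x^*$, so $G$ has a unique fixed point $x_e$ in $(x_c,x^*)$. The next proposition is the main step in the proof of Theorem \ref{T3}.

\begin{proposition}\label{key}
For all $q>1$ and all integers $b\ge2$, we have $G'(x_e)<-1$, and $G(G(v))<v$ for $x_c\le v<x_e$.
\end{proposition}

Put $\Pi(v)=G'(v)G'(G(v))$. By continuity, starting from $x_e$, it suffices to prove that
\begin{equation}\label{goal}
\Pi(v)>1\qquad\text{whenever }x_c<v\le x_e\text{ and }G(G(v))\le v.
\end{equation}
We do so in two cases, which together cover all $(q,b)$.

\subsection{Proof of Proposition \ref{key} when $q\ge3$, or $q\ge2$ and $b\ge4$}
Suppose that $v$ is as in \eqref{goal} but $\Pi(v)\le1$. Put
\[
x=G(v),\quad z=\phi(x),\quad\rho=v/z>1,\quad e_-=zG'(z)/x,\quad e_+=v|G'(v)|/x.
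\]
Since $F(x)=G(x)+bz\le v+bz$ and $|G'(x)|=b/G'(z)-F(x)/(qx)$, we have
\begin{equation}\label{Pi}
\rho\,\Pi(v)\ge e_+\Big(\frac b{e_-}-\frac{\rho+b}q\Big).
\end{equation}
As $v\le x$, concavity gives $e_+\le|G'(v)|\le1$. On the other hand, $\kappa\ge q$, $b\phi(v)=F(v)-x$ and $x\le F(z)$ give
\begin{equation}\label{eplus}
e_+\ge(q-1/q)\rho^{1/q}-q\ge(1-q^{-2})\log\rho-1/q.
\end{equation}
Hence $\rho\le(q/(q-1))^q$. This is at most $4$ for $q\ge2$ and at most $27/8$ for $q\ge3$.

Next we compare $e_-$ with $e_+$. The function
\[
\Theta(y)=1-q\frac d{dy}\log G(e^y)=-q\frac d{dy}\log\big(1-P(e^y)\big)
\]
is a positive series in $e^y$, so it is increasing and $\Theta/\Theta'$ is nonincreasing. On $[\log z,\log v]$ it runs from $1-s$ to $1+\sigma$, where $s=qe_-$ and $\sigma=qe_+$, and $\int(1-\Theta)\,dy=0$. Changing variables to $\Theta$ gives $\int_{1-s}^{1+\sigma}(1-\Theta)\,d\Theta/\Theta\le0$, that is,
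\[
-s-\log(1-s)\le\sigma-\log(1+\sigma).
\]
This implies $s\le\sigma/(1+2\sigma/3)$. Indeed, the claim is trivial for $\sigma\ge3$. For $\sigma<3$, substitute $s=\sigma/(1+2\sigma/3)$ in the left side. Its derivative in $\sigma$ is then $\sigma/(1+\sigma-4\sigma^3/27)$, which is at least the derivative $\sigma/(1+\sigma)$ of the right side.

Thus $1/e_-\ge1/e_++2q/3$, and \eqref{Pi} becomes
\[
\rho\,\Pi(v)\ge b+e_+\Big(\frac{2bq}3-\frac{b+\rho}q\Big).
\]
If $q\ge2$ and $b\ge4$, the bracket is positive, so $\rho\,\Pi(v)>b\ge\rho$. If $q\ge3$, the bracket exceeds $2$, so $\rho\,\Pi(v)>2+2e_+$. This is at least $\rho$ when $\rho\le2$. For $2\le\rho\le27/8$, \eqref{eplus} gives $2+2e_+\ge\frac43+\frac{16}9\log\rho\ge\rho$; the last inequality holds at both endpoints and so by concavity in between. In all cases $\Pi(v)>1$, a contradiction.\qed

\subsection{Proof of Proposition \ref{key} when $q\le2$, or $q\le3$ and $b\le3$}
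Put $g=-G''=|F''|+b\phi''$ and $\ell=b\phi''/|F''|$. By \eqref{soft},
\begin{equation}\label{ell}
\ell=\frac{q^2}{q-1}\,\kappa P\,\frac{x\phi''}{\phi'}\ \ge\ q\,\frac{b\phi'}{F'}\ \ge\ q^3P.
\end{equation}
In particular $\ell\ge q$ on $[x_c,x^*)$.

\medskip
\textbf{Step 1. The function $g^{-2/3}$ is concave on $[x_c,x^*)$.}
For a function $\chi$ with $\chi''\ne0$, define
\[
\sm_\chi=x\chi'''/\chi'',\qquad
\sk_\chi=-x^2|\chi''|^{2/3}\big(|\chi''|^{-2/3}\big)''=\tfrac23\big(x\sm_\chi'-\tfrac23\sm_\chi^2-\sm_\chi\big).
\]
The sign of $\sk_\chi$ is that of the classical affine curvature of the graph of $\chi$. We have $\sm_F=1/q-2$ and $\sk_F=-\frac29(2-1/q)(1-2/q)$.

Since $x^2g$ is a positive series, $\sm_G$ is nondecreasing, and it tends to $\sm_F$ at zero. So near zero $\sm_G\in[\sm_F,0]$, and hence $\sk_G\ge\min(\sk_F,0)$ there.

With $z=\phi(x)$, differentiating $\phi''(x)=g(z)/G'(z)^3$ gives
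\[
\sk_\phi(x)=\kappa(x)^2\sk_G(z),\qquad\sm_\phi(x)=\kappa(x)\sm_G(z)+3x\phi''(x)/\phi'(x).
\]
By \eqref{soft}, it follows that $\sm_\phi-\sm_F\ge p(\kappa-1)\ge(1-q^{-2})\kappa$. Differentiating $g=|F''|+b\phi''$ gives, with $\ell$, $\kappa$ and $\sm_\phi$ evaluated at $x$,
\begin{equation}\label{curv}
(1+\ell)\,\sk_G(x)=\sk_F+\ell\kappa^2\sk_G(z)+\frac{10}9\,\frac\ell{1+\ell}(\sm_\phi-\sm_F)^2.
\end{equation}
If $q\le2$, then $\sk_F\ge0$. Induction backwards along the orbits of $\phi$ then gives $\sk_G\ge0$ everywhere.

Now let $2<q\le3$ and $b\le3$. We prove by the same induction that $\sk_G\ge\sk_F$ everywhere, and that $\sk_G\ge0$ wherever $\ell\ge1/40$. Both statements hold near zero, where $\ell\to0$. Assume them at $z$.

The ratio $|\sk_F|/(1-q^{-2})^2$ increases on $[2,3]$ to the value $5/32$. Also $10(2q-1)(q-2)\le(q^2-1)^2$ on this interval. So with $\Upsilon=(1-q^{-2})^2\kappa(x)^2$ we have $\kappa^2\sk_F\ge-\frac5{32}\Upsilon$ and $\sk_F\ge-\frac1{45}\Upsilon$. Thus \eqref{curv} gives
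\begin{equation}\label{curv2}
(1+\ell)\,\sk_G(x)\ge\sk_F+\Upsilon\Big(\frac{10}9\frac\ell{1+\ell}-\frac{5\ell}{32}\mathbf 1_{\sk_G(z)<0}\Big).
\end{equation}
If $\sk_G(z)\ge0$, both statements follow at $x$, because $\frac{10}9\cdot\frac1{41}>\frac1{45}$.

If $\sk_G(z)<0$, then $\ell(z)<1/40$. By \eqref{ell}, $G'(z)\ge\frac{79}{80}F'(z)$ and $P(z)\le1/(40q^3)$. Hence
\[
\kappa(x)=\frac x{zG'(z)}\le\frac{80}{79}q,\qquad
\frac{x\phi''(x)}{\phi'(x)}=\kappa(x)\frac{zg(z)}{G'(z)}\le\frac{41}{40}\Big(\frac{80}{79}\Big)^2(q-1).
\]
Moreover $P(x)^q=b^qz^q/x\le b^{q-1}P(z)/(1-P(z))$. The identity in \eqref{ell} now yields
\[
\ell(x)\le1.065\,q^3P(x)\le1.065\cdot3q^3(120q^3-3)^{-1/q}\le1.065\cdot81\cdot3237^{-1/3}<5.9,
\]
since the third expression increases in $q$. The bracket in \eqref{curv2} is concave in $\ell$. It vanishes at $\ell=0$ and exceeds $1/45$ at $\ell=1/40$ and at $\ell=5.9$. So both statements hold at $x$ in this case too. As $\ell\ge q$ on $[x_c,x^*)$, Step 1 is complete.

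\medskip
\textbf{Step 2. Parametrization by the slope.}
Let $g_c=g(x_c)$. As $x\uparrow x^*$ we have $G'(\phi(x))^2\sim2g_c(x^*-x)$. Therefore
\begin{equation}\label{endpoint}
G'(x)\to-\infty,\qquad g(x)^{-2/3}\sim2b^{-2/3}g_c^{1/3}(x^*-x).
\end{equation}
For $\sigma\ge0$, let $z(\sigma)\ge x_c$ be the point where $G'=-\sigma$, and put $\Omega(\sigma)=(g(z(\sigma))/g_c)^{1/3}$. Then $\Omega(0)=1$ and
\begin{equation}\label{param}
g_c\big(x^*-z(\sigma)\big)=\int_\sigma^\infty\frac{ds}{\Omega(s)^3},\qquad
g_c\big(x^*-G(z(\sigma))\big)=\int_0^\sigma\frac{s\,ds}{\Omega(s)^3}.
\end{equation}
We claim that
\begin{equation}\label{slopes}
-\beta'\le\Omega'\le\beta,\qquad\text{where }\beta=0.63\text{ and }\beta'=0.3.
\end{equation}
We have $\Omega'=-\frac12g_c^{-1/3}(g^{-2/3})'(z(\sigma))$. By Step 1 and \eqref{endpoint}, $\Omega'$ increases to $b^{-2/3}\le\beta$. In particular,
\begin{equation}\label{tail}
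g_c\big(x^*-z(\sigma)\big)\ge\frac1{2\beta\,\Omega(\sigma)^2}.
\end{equation}

It remains to bound $\Omega'(0)=\sm_G(x_c)/(3y)$ from below, where $y=x_cg_c$. Since $\ell(x_c)\ge q$ and $\sm_\phi\ge q-2$,
\[
\sm_G(x_c)=\frac{\sm_F+\ell\,\sm_\phi}{1+\ell}\ge\frac{1/q-2+q(q-2)}{1+q}=-A_q,\qquad A_q:=3-q-1/q.
\]
Note that $A_q\le1$ and $qA_q\le5/4$. Since $z^{2-1/q}g(z)$ is increasing, $x^*=\int_0^{x_c}zg(z)\,dz\le qg_cx_c^2$. Together with \eqref{tail} at $\sigma=0$, this gives $y(qy-1)>3/4$. If $y\le\frac{10}9A_q$, the left side would be at most $\frac{10}9\cdot\frac7{18}<\frac34$. Hence $y>\frac{10}9A_q$, and \eqref{slopes} follows.

\medskip
\textbf{Step 3. An integral inequality.}
We show that \eqref{slopes} and $\Omega(0)=1$ imply
\begin{equation}\label{tent}
\int_0^\sigma\frac{s\,ds}{\Omega(s)^3}<\frac{\sigma^2}{2\beta\,\Omega(\sigma)^2}\qquad(0<\sigma\le1).
\end{equation}
The function $s\mapsto\Omega(\sigma s)$ satisfies the same hypotheses, so we may take $\sigma=1$. Given $\Omega(1)$, the integral is largest when $\Omega$ has slope $-\beta'$ up to some $s_1\in[0,1]$ and slope $\beta$ afterwards. For this function put
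\[
\omega=\frac{\beta(1-s_1)}{1-\beta's_1},\qquad\varpi=s_1(1+\omega)\le1.
\]
Then $\omega=\beta(1-\varpi)+(\beta+\beta')s_1\omega$. Direct integration gives
\[
2\beta\,\Omega(1)^2\int_0^1\frac{s\,ds}{\Omega^3}=\beta\varpi^2+\omega(1+\varpi)=\beta+(1+\varpi)(\beta+\beta')s_1\omega.
\]
By the Cauchy--Schwarz inequality,
\[
\frac\beta{s_1\omega}=\frac1{s_1}+\frac{1-\beta'}{1-s_1}\ge\big(1+\sqrt{1-\beta'}\big)^2,
\]
so $s_1\omega\le0.187$. The expression above is therefore at most $0.63+2\cdot0.93\cdot0.187<1$.

\medskip
\textbf{Step 4. Conclusion.}
For $0<\sigma\le1$, \eqref{param}, \eqref{tail} and \eqref{tent} give $G(z(\sigma))>z(\sigma)$. So $z(1)<x_e$, which means that $G'(x_e)<-1$. We can write $G(z(\sigma))=z(\tilde\sigma)$ with $\tilde\sigma>1$.

Applying \eqref{tail} at $\tilde\sigma$, and then \eqref{param} and \eqref{tent}, gives $\sigma\,\Omega(\tilde\sigma)>\Omega(\sigma)$. Differentiating \eqref{param}, we obtain
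\[
\frac{d\tilde\sigma}{d\sigma}=-\sigma\,\frac{\Omega(\tilde\sigma)^3}{\Omega(\sigma)^3}<-\frac1{\sigma^2}.
\]
Thus $\tilde\sigma-1/\sigma$ is decreasing on $(0,1]$ and positive at $\sigma=1$. Hence $\Pi(z(\sigma))=\sigma\tilde\sigma>1$ for $\sigma\le1$. For $z(1)\le v\le x_e$, we have $|G'(v)|\ge1$ and $|G'(G(v))|>1$. This proves \eqref{goal}.\qed

\subsection{Proof of Theorem \ref{T3}}
A maximizer $\mathsf x$ exists by Lemma \ref{compact}. By Lemma \ref{phi}, $\mathsf x_j\ge\phi(\mathsf x_i)$ on every directed edge $(i,j)$. Call the directed edge \emph{tight} if equality holds. In that case \eqref{EL} forces all edges beyond it, directed away from $i$, to be tight.

Suppose that $(i,j)$ is not tight. On the side of $j$, put $\underline{\mathsf x}_v=\phi^{\circ\dist(i,v)}(\mathsf x_i)$ and $\zeta=\mathsf x-\underline{\mathsf x}$, and extend $\zeta$ by zero. Then $0\le\zeta\le\mathsf x$. On that side, concavity gives
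\[
\sum_{v'\sim v}\zeta_{v'}=F(\mathsf x_v)-F(\underline{\mathsf x}_v)\ge F'(\mathsf x_v)\zeta_v,
\]
with strict inequality at $j$. Hence $\cD(\zeta)>0$. Different branches at $i$ are orthogonal for $\cD$. So by \eqref{morse}, at most one edge out of each vertex fails to be tight.

Let $o$ be a vertex where $\mathsf x$ is largest, and suppose that some edge $(o,j)$ is not tight. Then $(j,o)$ is not tight either, since $\mathsf x_o\ge\mathsf x_j>\phi(\mathsf x_j)$. All other edges out of $o$ and $j$ are tight, so $G(\mathsf x_o)=\mathsf x_j$ and $G(\mathsf x_j)=\mathsf x_o$. As $\mathsf x_j\ne\phi(\mathsf x_o)$ and $\mathsf x_j\le\mathsf x_o$, we have $x_c<\mathsf x_j\le x_e$. Proposition \ref{key} now forces $\mathsf x_o=\mathsf x_j=x_e$.

Define $\zeta^o$ to be $(\phi^{\circ k})'(x_e)$ at distance $k\ge0$ from $o$ on the side of $o$, and zero on the other side. Define $\zeta^j$ symmetrically. The ratio $\zeta^o/\mathsf x$ grows at most exponentially in $k$, so these vectors lie in the domain of $\cD$. They satisfy the linearization of \eqref{EL} away from $o$ and $j$, and therefore
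\[
\cD(s\zeta^o+s'\zeta^j)=|G'(x_e)|(s^2+s'^2)+2ss'.
\]
By Proposition \ref{key} this form is positive definite, contradicting \eqref{morse}.

So all edges out of $o$ are tight. Hence $\mathsf x_i=\phi^{\circ\dist(o,i)}(x_0)$, where $F(x_0)=d\,\phi(x_0)$. This equation has only one positive solution, because $\phi/F$ is strictly increasing. We have proved uniqueness, and the decay of $x_k$ was noted after Lemma \ref{phi}. By Lemma \ref{compact}, $w$ is an optimal weight. As $Hf=f$ with $f>0$, we get $h=\lambda(w)/\|w\|_\alpha=I^{-1/\alpha}$.

It remains to prove nondegeneracy. The substitution $\zeta_i=\mathsf x_i^{1/\alpha}v_i$ turns $\cD(\zeta)$ into $\langle v,(H-1/q)v\rangle$, so $\mu_2\le1/q$ by \eqref{morse}. If equality holds, some nonzero $\zeta$ in the domain of $\cD$ solves the linearization of \eqref{EL} at every vertex.

We have $x_0<x^*$, since otherwise $x_1=x_c$ and $G(G(x_c))=x_c$, contradicting Proposition \ref{key}. So $\zeta^*_i=(\phi^{\circ|i|})'(x_0)$ is finite and positive. It lies in the domain of $\cD$ and solves the linearized equation away from $o$. Green's identity on the branch beyond an edge $(i,j)$ gives $\zeta_i\zeta^*_j=\zeta_j\zeta^*_i$. Thus $\zeta=\zeta_o\zeta^*$, and the equation at $o$ reads $d\,\phi'(x_0)=F'(x_0)$. This is false, because
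\[
d\,\phi'(x_0)\ge q\,F(x_0)/x_0=q^2F'(x_0).
\]
Hence $\mu_2<1/q$.\qed

\section{Appendix}

Let $\alpha>2$. For $\tau>0$, define $Z$, $\cL$ and $D$ from $W$ as in \eqref{ZLD}. Let $\widetilde\E_\tau$ denote expectation under the law of $W$ tilted by $e^{\cL}$. Note that $M(\tau)=\E e^{\tau^\alpha+\cL}=\E e^{|W|^\alpha-D}$.

\begin{lemma}\label{tilt}
With $a=\alpha(\alpha-2)$, the following hold.
\begin{enumerate}
\item[(i)] $\sup_{\tau>0}\widetilde\E_\tau e^{\theta D}<\infty$ for each $0<\theta<1$.
\item[(ii)] As $\tau\to\infty$, the tilted law of $Z$ converges to $N(0,1/a)$, and $M(\tau)\sim\fc\,\alpha\sqrt{2\pi/a}\;\tau^{\gamma+\alpha/2}$.
\item[(iii)] $\log M(\tau)=O(\tau^{\alpha-2})$ for $\tau\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
All exponential moments of $W^2$ are finite. This gives (iii), and also (i) for bounded $\tau$.

Let $\varrho(B)=\E[e^{|W|^\alpha};|W|^\alpha\in B]$. Integration by parts gives $\varrho[j,j+1)\le C(1+j)^{\gamma/\alpha}$. It also gives $\varrho(y,y+l]\sim\fc\,y^{\gamma/\alpha}l$ when $1\ll l\ll y$. For bounded $Z$ and $\tau\to\infty$,
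\[
|W|^\alpha=\tau^\alpha+\alpha\tau^{\alpha/2}Z+O(1),\qquad D=aZ^2/2+o(1).
\]
So in the variable $Z$, the measure $\varrho/(\fc\,\alpha\tau^{\gamma+\alpha/2})$ converges vaguely to Lebesgue measure.

With $y=|W|^\alpha-\tau^\alpha$, homogeneity gives $D\ge c\min(y^2/\tau^\alpha,|y|)$. Summing over unit intervals, we see that the integral of $e^{-(1-\theta)D}$ against $\varrho$ over $|y|\ge k\tau^{\alpha/2}$ is at most $\e_k\tau^{\gamma+\alpha/2}$ for $\tau\ge1$, where $\e_k\to0$ as $k\to\infty$. This proves (ii), and (i) for large $\tau$.

If only $\P(|W|>s)\asymp e^{-s^\alpha}$ is known, then $\varrho(y,y+l]\asymp l$ for all sufficiently large $l$. The same argument gives (i), (iii) and $M(\tau)\asymp\tau^{\alpha/2}$ for $\tau\ge1$.
\end{proof}

\begin{proof}[Proof of Remark \ref{size}]
By Lemma \ref{tilt},
\[
\log M(\tau)=(\gamma+\alpha/2)\log_+\tau+O(\min(1,\tau^{\alpha-2})).
\]
By Theorem \ref{T3}, the $db^k$ edges between levels $k$ and $k+1$ have $\log\tau_e=\log t-B'q^k+O(1)$ for some $B'>0$. This changes sign when $q^k\asymp\log T$, that is, when $b^k\asymp(\log T)^\vartheta$ with $\vartheta=\log b/\log q$. Hence $\sum_e\log_+\tau_e\asymp(\log T)^{1+\vartheta}$, while the error terms sum to $O((\log T)^\vartheta)$. The remaining terms of $u_n$ are $O(\log T)$. This proves the remark. It also shows that $|u_n|\le C(\log T)^{1+\vartheta}$ for every $\gamma$.
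\end{proof}

\end{document}
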